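\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{hyp}[1]{\begin{itemize}\item[\textbf{(#1)}]\sffamily}{\end{itemize}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rate}{\mathsf{r}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\begin{document}
\begin{frontmatter}
\title{Unique ergodicity of observation-driven count models without contraction and the stationarity region of the log-linear Poisson autoregression}
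\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove uniqueness of the stationary distribution for observation-driven count models whose recursion is affine and expanding. The usual contraction assumption is replaced by the positivity of an entropy rate. For the log-linear Poisson autoregression, we find the necessary and sufficient condition for a stationary solution to exist, and we show that this solution is unique and ergodic whenever the feedback coefficient is not $\pm1$. Consistency of the maximum likelihood estimator follows on the invertible part of the region.
\end{abstract}
\end{frontmatter}

In an observation-driven model for counts, the law of each observation depends on a hidden state, which is updated from its previous value and the last observation. The state is a Markov chain that lives on a countable set determined by its starting point. It is therefore not irreducible in general, and the uniqueness of its stationary distribution needs a specific argument. A standard test case is the log-linear Poisson autoregression of \citet{ft},
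\begin{equation}\label{eq:loglin}
Y_{k+1}\mid\mathcal F_k\sim\mathcal P(\rme^{X_k}),\qquad X_{k+1}=d+aX_k+b\ln(1+Y_{k+1}).
\end{equation}

\citet{neumann} treated recursions that contract jointly in the state and the observation. The main theorem of \citet{ddm} gives uniqueness when two coupled copies of the chain approach each other geometrically fast for as long as the coupling succeeds. It covers \eqref{eq:loglin} when $|a|\vee|b|\vee|a+b|<1$. \citet{sdr} weakened this to $|a|\vee|a+b|<1$, which is the best condition that we know of. Contraction in the state alone is used by \citet{wang} for threshold models, and by \citet{dn} and \citet{dnt} in general settings. Recently, \citet{luzhu} found the exact stationarity condition for softplus models whose feedback coefficient has modulus less than one. Outside that strip they prove existence but not uniqueness. In all these works, uniqueness comes from the fact that the recursion forgets its initial value.

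We show that this property is not needed. Theorem~\ref{thm:main} gives uniqueness for recursions $x\mapsto ax+g(y)$ with $|a|>1$, for which two states fed with the same observations separate exponentially fast. Theorem~\ref{thm:loglin} then determines all the parameters for which \eqref{eq:loglin} has a stationary solution. Apart from boundary cases, which are also settled, they form the unbounded region
\[
a<1,\qquad a+b<1,\qquad a(a+b)<1 .
\]
The solution is unique as soon as $|a|\ne1$. For the Poisson threshold model, we remove the restriction $a<1$ of \citet{ddm}. Two limitations should be noted. On the lines $a=\pm1$ we settle existence but not uniqueness. Also, our general theorem concerns counts with positive conditional probabilities and a real state, a narrower setting than the abstract one of \citet{ddm}.

The proof in the expanding case plays two estimates against each other. A martingale argument limits the total effect of the remote past on the present state. Positive entropy forces this effect to be large, unless the stationary law is insensitive to small translations made in the remote past. For the second estimate, the entropy lost in a sum of many independent variables is bounded by a dispersion summed over all scales. This idea belongs to the recent proofs of the exact overlaps conjecture for self-similar measures \citep{openai,kk}. Our maps expand and are chosen with state-dependent probabilities, so we need a bilinear form of the bound, which we prove in full.

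Section~\ref{sec:erg} contains the main results and the two examples, and Section~\ref{sec:mle} the consequence for likelihood inference. The longer proofs are in Section~\ref{sec:proofs}. The entropy inequality, which does not involve the model, is in the Appendix.

\section{Ergodicity of observation-driven count models}\label{sec:erg}

Let $\X$ be a closed interval of $\R$, possibly unbounded. Let $H$ be a Markov kernel from $\X$ to $\N$, with $h(x;y)=H(x;\{y\})$, and let $f_y:\X\to\X$, $y\in\N$, be continuous maps. We consider the recursions
\begin{equation}\label{eq:model}
Y_{k+1}\mid\mathcal F_k\sim H(X_k;\cdot),\qquad X_{k+1}=f_{Y_{k+1}}(X_k),
\end{equation}
where $\mathcal F_k=\sigma(X_j,Y_j;\,j\le k)$. We write $Q$ for the kernel of the chain $\{X_k\}$, $\PP_x$ for the law of the process started at $x$, and $\mathsf S_j(x)$ for the set of atoms of $Q^j(x,\cdot)$. The letter $K$ denotes finite constants that may change from line to line.

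An invariant probability measure $\pi$ of $Q$ defines a stationary solution of \eqref{eq:model} on $\Z$, with law $\PP_\pi$. We call $\pi$ ergodic when this solution is ergodic. Recall that every invariant probability measure is a mixture of ergodic ones, and that distinct ergodic ones are mutually singular. In particular, a unique invariant probability measure is ergodic.

\subsection{Entropy rate and main results}

We use two standing assumptions.
\begin{hyp}{A1}
There are a continuous $V:\X\to[1,\infty)$ with $V(x)\ge\ln(1+|x|)$ and $(\lambda,\beta)\in(0,1)\times\R^+$ such that $QV\le\lambda V+\beta$.
\end{hyp}
\begin{hyp}{A2}
The function $h$ is positive, and there is a measurable $W:\X\times\N\to[1,\infty)$ such that
\begin{gather*}
|\ln h(x';y)-\ln h(x;y)|\le|x-x'|\,W(x,y)\quad\text{whenever }|x-x'|\le1,\\
\sum_y h(x;y)\,[W(x,y)+\ln(1+y)]\le KV(x).
\end{gather*}
\end{hyp}
Under (A1), every invariant probability measure satisfies $\pi V\le\beta/(1-\lambda)$ \citep[see][]{ddm}. Thus $W(X_0,Y_1)$, $\ln(1+|X_0|)$ and $\ln(1+Y_1)$ are $\PP_\pi$-integrable. Let $\Ent$ denote Shannon entropy. Gibbs' inequality, with weights proportional to $(1+|n|)^{-2}$, gives for every integer-valued $Z$
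\begin{equation}\label{eq:gibbs}
\Ent(Z)\le1+2\,\E\ln(1+|Z|).
\end{equation}
Hence $\Ent(Y_1)<\infty$ under $\PP_\pi$. The \emph{entropy rate} of $\pi$ is
\[
\rate(\pi)=\lim_{n\to\infty}\frac{\mathcal E_n}{n},\qquad\text{where}\quad
\mathcal E_n=\int\Ent\big(Q^n(x,\cdot)\big)\,\pi(\rmd x)\le n\Ent(Y_1).
\]
The limit exists by subadditivity. The next two assumptions are alternatives.
\begin{hyp}{A3}
There is a bounded $\varrho:\N\to(0,\infty)$ such that $|f_y(x)-f_y(x')|\le\varrho(y)|x-x'|$ for all $x,x',y$, and $\E_\pi\ln\varrho(Y_1)<0$ for some ergodic invariant $\pi$.
\end{hyp}
\begin{hyp}{A4}
$\X=\R$ and $f_y(x)=ax+g(y)$ with $|a|>1$. Moreover, $\rate(\pi)>0$ for every ergodic invariant $\pi$.
\end{hyp}

\begin{theorem}\label{thm:main}
Under (A1) and (A2), $Q$ has an invariant probability measure. This measure is unique if (A3) or (A4) also holds. Under (A4), it is equivalent to Lebesgue measure.
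\end{theorem}
\begin{proof}
This is done in Section~\ref{sec:proofmain}.
\end{proof}

\begin{remark}
The case (A3) is a short application of the change-of-measure form of asymptotic coupling \citep[see][]{hms}. The substance of the theorem is the case (A4). There the stationary law has a density, although every $Q^n(x,\cdot)$ is purely atomic.
\end{remark}

\begin{remark}
The entropy condition in (A4) cannot be dropped. Take $f_y(x)=-2x+2y$ and $H(x;\cdot)=\mathcal P(\ln(1+\rme^x))$. Then (A1) and (A2) hold with $V(x)=1+x^++3x^-$ and $W(x,y)=1+y$. The disjoint closed sets $2\Z$ and $\frac23+2\Z$ are both absorbing, so each carries an invariant probability measure.
\end{remark}

The next lemma helps to check (A4). Its first part is the entropy criterion of \citet{derriennic} and \citet{kv}, transposed to our setting.

\begin{lemma}\label{lem:practical}
Assume (A1) and (A2), and let $\pi$ be an invariant probability measure.
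\begin{enumerate}[(i)]
\item If $\rate(\pi)=0$, then for $\pi$-almost every $x$, all $j$ and all $z,z'\in\mathsf S_j(x)$, we have $\tv{Q^n(z,\cdot)-Q^n(z',\cdot)}\to0$.
\item Let $f_y(x)=ax+g(y)$ with $|a|>1$. Let $\ell:\R\to\R$ be linear over the field $\QQ(a)$, with $\sum_yh(x;y)|\ell(g(y))|\le KV(x)$. Suppose that for every $x$ there is $j$ such that $\ell$ is unbounded on $\mathsf S_j(x)\cap[-1,1]$. Then $\rate(\pi)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is done in Section~\ref{sec:proofpractical}.
\end{proof}

\subsection{Examples}

\subsubsection{The Poisson threshold model}
Let $\min(\omega,a,b,a+c,b+d)>0$ and $0<L<U<\infty$. Take $\X=[\omega,\infty)$, $H(x;\cdot)=\mathcal P(x)$ and
\[
f_y(x)=\omega+ax+by+(cx+dy)\one\{y\notin(L,U)\}.
\]
\citet{ddm} prove uniqueness when $(a+b+c+d)\vee a<1$.

\begin{proposition}
If $a+b+c+d<1$, then $Q$ has a unique invariant probability measure, whatever the value of $a$.
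\end{proposition}
\begin{proof}
For $V(x)=1+x$, the function $QV$ is locally bounded and $QV(x)/V(x)\to a+b+c+d$ as $x\to\infty$. So (A1) holds, and (A2) holds with $W(x,y)=1+y/\omega$. Set $\varrho(y)=a+c\one\{y\notin(L,U)\}$ and let $\pi$ be ergodic. Since $X_1>\varrho(Y_1)X_0$ and $\ln X_0$ is integrable, $\E_\pi\ln\varrho(Y_1)<\E_\pi\ln X_1-\E_\pi\ln X_0=0$. This is (A3).
\end{proof}

\subsubsection{The log-linear Poisson autoregression}
We now consider \eqref{eq:loglin} on $\X=\R$. We assume $b\ne0$, since otherwise $\{X_k\}$ is deterministic. Put $c=a+b$ and $x^-=\max(-x,0)$, and consider the following conditions.
\begin{hyp}{S1} $c<1$, or $c=1$ and $d<0$.\end{hyp}
\begin{hyp}{S2} $a<1$, or $a=1$ and $d>0$.\end{hyp}
\begin{hyp}{S3} $a^-c^-<1$, or $a^-c^-=1$ and $(1+a)d<0$.\end{hyp}

\begin{theorem}\label{thm:loglin}
Let $b\neq0$.
\begin{enumerate}[(i)]
\item $Q$ has an invariant probability measure if and only if (S1), (S2) and (S3) hold. Every such measure integrates $\rme^{t|x|}$ for all $t>0$.
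\item If these conditions hold and $|a|\ne1$, then \eqref{eq:loglin} has a unique stationary solution in law, and it is ergodic.
\item If these conditions hold and $a<-1$, then the stationary law of $X_0$ is equivalent to Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{remark}
Far from the origin, the chain resembles a threshold autoregression with slopes $a$ and $c$, and (S1)--(S3) have the form found for such models by \citet{cptw}. Here, however, the noise is discrete and vanishes at infinity. The pairs $(a,b)=(1/2,-10)$ and $(a,b)=(-2,2)$ are covered for every $d$. Neither satisfies $|a|\vee|a+b|<1$.
\end{remark}

The theorem rests on four lemmas. Under $\PP_x$, set $\xi=\ln(1+Y_1)-x^+$, so that
\[
X_1=T(x)+b\xi,\qquad T(x)=d+cx^+-ax^- .
\]

\begin{lemma}\label{lem:poisson}
Let $r\in\R$. The function $x\mapsto\E_x\rme^{r|\xi|}$ is bounded and tends to $1$ as $|x|\to\infty$. Moreover,
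\begin{gather}
\E_x\rme^{r\xi}=1+\tfrac12r(r+1)\rme^{-x}+o(\rme^{-x})\quad\text{as }x\to+\infty,\label{eq:plus}\\
\big|\E_x(1+Y_1)^r-1-(2^r-1)\rme^x\big|\le K\big(\rme^{2x}+\rme^{(2+|r|)x}\big)\quad\text{for all }x.\label{eq:minus}
\end{gather}
\end{lemma}
\begin{proof}
For $k\in\N$, we have $\E_x(1+Y_1)^k\le K\rme^{kx^+}$ and
\[
\E_x(1+Y_1)^{-k}\le k!\,\E_x\prod_{j=1}^k(Y_1+j)^{-1}\le k!\,\rme^{-kx}.
\]
So all exponential moments of $|\xi|$ are bounded in $x$. As $\xi\to0$ in probability when $|x|\to\infty$, the first claim follows.

For $x\ge0$, the variable $\zeta=\rme^\xi-1$ satisfies $\E_x\zeta=\rme^{-x}$, $\E_x\zeta^2=\rme^{-x}+\rme^{-2x}$ and $\E_x\zeta^6=O(\rme^{-3x})$. The second-order Taylor remainder of $(1+\zeta)^r$ is at most $K|\zeta|^3(1+\rme^{(r-3)\xi})$, and the Cauchy--Schwarz inequality gives \eqref{eq:plus}. For $x\le0$, \eqref{eq:minus} follows by isolating the terms $y=0,1$ of the Poisson series. For $x\ge0$, it follows from the moment bounds.
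\end{proof}

\begin{lemma}\label{lem:drift}
Under (S1)--(S3), there are $\sigma,\epsilon_0>0$ and $\kappa\in\R$ such that, for every $t>0$, the function $V_t=\rme^{tv}$ with $v(x)=\max(x,\kappa-\sigma x)$ satisfies
\[
\limsup_{|x|\to\infty}QV_t(x)/V_t(x)\le\rme^{-t\epsilon_0}.
\]
For $t\ge2$, (A1) and (A2) hold with $V$ a multiple of $V_t$ and $W(x,y)=1+y+\rme^{x+1}$, and $\sum_yh(x;y)W^2(x,y)\le KV_t(x)$.
\end{lemma}
\begin{proof}
For $|x|$ large, $v(T(x))-v(x)$ equals
\begin{align*}
&\max\{d+(c-1)x,\ \kappa-\sigma d-(1+\sigma c)x\}&&\text{if }x>0,\\
&\max\{-\sigma d+\sigma(1-a)x,\ d-\kappa+(a+\sigma)x\}&&\text{if }x<0.
\end{align*}
By (S1) and (S2), the first entry of each maximum has a negative limit, possibly $-\infty$. If $a^-c^-<1$, take $\kappa=0$ and $\sigma>a^-$ with $\sigma c^-<1$. If $a^-c^-=1$, take $\sigma=-a$ and $d<\kappa<-ad$, which (S3) allows. In both cases the second entries also have negative limits. Hence $\limsup_{|x|\to\infty}[v(T(x))-v(x)]\le-\epsilon_0$ for some $\epsilon_0>0$.

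Since $v$ is Lipschitz, $QV_t(x)\le\rme^{tv(T(x))}\E_x\rme^{tK|\xi|}$. Lemma~\ref{lem:poisson} gives the first claim and shows that $QV_t$ is locally bounded. The other claims follow from $\partial_x\ln h(x;y)=y-\rme^x$ and $1+\rme^{2x}\le KV_t(x)$.
\end{proof}

\begin{lemma}\label{lem:nec}
If one of (S1)--(S3) fails, then $Q$ has no invariant probability measure.
\end{lemma}
\begin{proof}
Suppose that $\pi$ is invariant, and write $e_t(x)=\rme^{-tx}$ for $t\neq0$. If $Q^je_t<e_t$ on a half-line $A=\{e_t\le\epsilon\}$, then $Q^j(e_t\wedge\epsilon)\le e_t\wedge\epsilon$ everywhere, with strict inequality on $A$. Integrating gives $\pi(A)=0$.

On the other hand, large values of $Y_1$ show that $\pi$ charges every right half-line if $b>0$, and every left half-line if $b<0$. If $b<0$ and $a<0$, a large $Y_1$ followed by $Y_2=0$ shows that $\pi$ also charges every right half-line. We reach a contradiction in each case.

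\emph{(S1) or (S2) fails, and $b>0$.} Then (S1) fails, because $c>a$. Since $\E_x(1+Y_1)^{-1}<\rme^{-x}$, we get $Qe_{1/b}(x)<\rme^{-(d+cx)/b}\le e_{1/b}(x)$ for $x$ large.

\emph{(S1) or (S2) fails, and $b<0$.} Then (S2) fails. For $-x$ large, $X_1\le d+ax\le x$, and the first inequality is strict when $Y_1\ge1$. So $Qe_{-1}(x)<e_{-1}(x)$.

\emph{(S3) fails.} Then $a,c<0$ and $ac\ge1$. For $x>0$,
\[
X_2=(1+a)d+acx+ab\,\xi+b\ln(1+Y_2).
\]
Let $t=1/(2|ab|)$ and $r=-tab$. For each $j$, $\E_x\rme^{r\xi+jX_1}\sim\rme^{j(d+cx)}$ as $x\to+\infty$. Applying \eqref{eq:minus} conditionally on $X_1$, and then \eqref{eq:plus}, we obtain
\[
\frac{Q^2e_t(x)}{\rme^{-t((1+a)d+acx)}}
=1+\frac{r(r+1)}2\rme^{-x}+(2^{-tb}-1)\rme^{d+cx}+o(\rme^{-x}+\rme^{cx}).
\]
If $ac>1$ or $(1+a)d>0$, it follows that $Q^2e_t(x)<e_t(x)$ for $x$ large. There remains the case $ac=1$, $(1+a)d=0$, in which $c\ne-1$ because $b\ne0$. If $c<-1$, then $ab=1-a^2>0$ and $r=-1/2$, so the leading correction is $-\rme^{-x}/8$. If $c>-1$, then $b=c-1/c>0$, and the leading correction is $(2^{-tb}-1)\rme^{d+cx}<0$. Again $Q^2e_t(x)<e_t(x)$ for $x$ large.
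\end{proof}

\begin{lemma}\label{lem:positive}
If (S1)--(S3) hold and $a<-1$, then (A4) holds.
\end{lemma}
\begin{proof}
This is done in Section~\ref{sec:proofpositive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglin}]
Part (i) follows from Lemmas~\ref{lem:drift} and~\ref{lem:nec}, Theorem~\ref{thm:main}, and the bound $\pi V_t<\infty$ for all $t\ge2$. By (S2), $|a|\ne1$ means that $|a|<1$ or $a<-1$. In the first case (A3) holds with any constant $\varrho\in(|a|,1)$. In the second case (A4) holds by Lemma~\ref{lem:positive}. Theorem~\ref{thm:main} gives (ii) and (iii).
\end{proof}

\section{Consistency of the maximum likelihood estimator}\label{sec:mle}

Let $\Theta=\{(d,a,b):|d|\le\tilde d,\ |a|\le\tilde a,\ |b|\le\tilde b\}$ with $\tilde a<1$. Let $\theta_{n,x}$ maximize over $\Theta$ the likelihood of $Y_1,\dots,Y_n$ in the model \eqref{eq:loglin} started at $X_0=x$. For $\theta=(d,a,b)\in\Theta$, put
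\[
X_k^\theta=\frac d{1-a}+b\sum_{j\ge0}a^j\ln(1+Y_{k-j}).
\]
We use the following result of \citet{ddm}. If $\{Y_k\}$ is stationary and ergodic with $\E\ln(1+Y_0)<\infty$, then the distance from $\theta_{n,x}$ to the set $\Theta_\star$ of maximizers of $\theta\mapsto\E\ln h(X_0^\theta;Y_1)$ tends to $0$ almost surely.

\begin{proposition}
Let $\theta_\star=(d_\star,a_\star,b_\star)\in\Theta$ satisfy $b_\star\ne0$ and (S1)--(S3), and let $\{Y_k\}$ be the corresponding stationary process. Then $\theta_{n,x}\to\theta_\star$ almost surely, for every $x$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:loglin}, the result just quoted applies. Iterating the recursion gives $X_k=X_k^{\theta_\star}$, and $\E\ln h(X_0;Y_1)\ge-\Ent(Y_1)$ is finite. The difference $\E\ln h(X_0;Y_1)-\E\ln h(X_0^\theta;Y_1)$ is the mean Kullback--Leibler divergence between $H(X_0;\cdot)$ and $H(X_0^\theta;\cdot)$. So $\theta\in\Theta_\star$ implies $X_k^\theta=X_k$ almost surely for all $k$, whence
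\[
(d-d_\star)+(a-a_\star)X_0+(b-b_\star)\ln(1+Y_1)=0 .
\]
Since $Y_1$ is nondegenerate given $X_0$, we get $b=b_\star$. Since $b_\star\neq0$, $X_0$ is not constant, and so $(d,a)=(d_\star,a_\star)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Lemma~\ref{lem:practical} and Lemma~\ref{lem:positive}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We normalize the total variation distance to be at most $1$. Let $\bar W(x)=\sum_yh(x;y)W(x,y)\ge1$. Assumption (A2) and the inequality $1-\rme^{-u}\le u$ give, for all $x,x'$,
\begin{equation}\label{eq:tv}
\tv{H(x;\cdot)-H(x';\cdot)}\le1\wedge\big(|x-x'|\,\bar W(x)\big).
\end{equation}
So $Q$ is weak Feller. By (A1), the sequence $Q^n(x,\cdot)$ is tight, and any weak limit point of its Ces\`aro means is invariant. It remains to show that there is only one ergodic invariant probability measure.

\begin{proof}[Proof under (A3)]
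Let $\pi$ be as in (A3), let $\pi'$ be ergodic, and let $\varphi$ be bounded and Lipschitz. By the ergodic theorem, we can choose $x$ such that, $\PP_x$-almost surely,
\[
\frac1n\sum_{k<n}\varphi(X_k)\to\pi\varphi,\qquad
\limsup_n\frac1n\sum_{k=1}^n\ln\varrho(Y_k)<0,\qquad W(X_n,Y_{n+1})=O(n).
\]
Choose $x'$ such that the averages of $\varphi(X_k)$ tend to $\pi'\varphi$, $\PP_{x'}$-almost surely. Put $X_k'=f_{Y_k}\circ\dots\circ f_{Y_1}(x')$. Under $\PP_x$, $|X_k-X_k'|$ decays exponentially. By (A2), the likelihood ratio $\prod_{k<n}h(X_k';Y_{k+1})/h(X_k;Y_{k+1})$ then has a positive limit almost surely. Hence the law of $\{Y_k\}$ under $\PP_x$ is absolutely continuous with respect to its law under $\PP_{x'}$. Under $\PP_x$, the averages of $\varphi(X_k')$ therefore tend to $\pi'\varphi$ as well as to $\pi\varphi$. Thus $\pi=\pi'$.
\end{proof}

We now assume (A4) and fix an ergodic $\pi$. It is enough to show that $\pi$ is equivalent to Lebesgue measure, since two such measures cannot be mutually singular. We write $\PP=\PP_\pi$ and $\rate=\rate(\pi)>0$, and we denote the time shift by $\vartheta$.

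Fix a continuous $\varphi:\R\to[0,1]$. Let $\mathcal H=L^2(\R,\frac12\rme^{-|s|}\rmd s)$, with norm $\|\cdot\|$, and let $\|\cdot\|_2$ be the norm of $L^2(\PP;\mathcal H)$. Define $\psi_n(x)\in\mathcal H$ and the random element $M_n$ of $\mathcal H$ by
\[
\psi_n(x)(s)=Q^n\varphi(x+a^{-n}s),\qquad M_n=\psi_n(X_{-n}).
\]

\begin{lemma}\label{lem:mart}
The sequence $M_n$ has a limit $M$ in $L^2(\PP;\mathcal H)$. Moreover, as $N\to\infty$,
\[
\Sigma_N:=\sum_{n\ge0}\E\|\psi_n(X_N)-\psi_{n+N}(X_0)\|^2=o(N).
\]
\end{lemma}
\begin{proof}
Write $M_n-M_{n+1}=\Delta_n+\varepsilon_n$, where $\Delta_n=M_n-\E[M_n\mid\mathcal F_{-n-1}]$. With $x=X_{-n-1}$,
\[
\varepsilon_n(s)=\sum_y\big[h(x;y)-h(x+a^{-n-1}s;y)\big]\,Q^n\varphi\big(f_y(x)+a^{-n}s\big).
\]
By \eqref{eq:tv}, $\varepsilon_n(s)^2\le|a|^{-n-1}|s|\bar W(x)$, so that $\|\varepsilon_n\|_2^2\le K|a|^{-n}$. The $\Delta_n$ are orthogonal, and their partial sums have norm at most $1+\sum_n\|\varepsilon_n\|_2$. Hence $\sum_n\|\Delta_n\|_2^2<\infty$ and $M_n$ converges. By stationarity,
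\[
\Sigma_N=\sum_{n\ge0}\|M_n-M_{n+N}\|_2^2\le2\sum_{j\ge0}\min(j+1,N)\|\Delta_j\|_2^2+2\sum_{n\ge0}\Big(\sum_{j\ge n}\|\varepsilon_j\|_2\Big)^2 .
\]
The first term is $o(N)$ by dominated convergence, and the second is finite.
\end{proof}

\begin{lemma}\label{lem:const}
Almost surely, $M$ is a constant element of $\mathcal H$.
\end{lemma}
\begin{proof}
Suppose that $M$ is nonconstant with positive probability. We apply Proposition~\ref{prop:sum} of the Appendix, with its notation, to the laws $\mu=Q^N(x,\cdot)$. We write $D_x$ and $D_x^R$ for $D_\mu$ and $D_\mu^R$.

\emph{Step 1: choice of constants.} Let $\tau_m$ be the entropy of the empirical distribution of $m$ independent copies of $Y_1$. This distribution is determined by the numbers of occurrences of $0,\dots,k-1$ and by the $m$ copies of $Y_1\one\{Y_1\ge k\}$. So $\tau_m\le k\ln(m+1)+m\Ent(Y_1\one\{Y_1\ge k\})$ for every $k$, and $\tau_m=o(m)$. Fix $m\ge2$, and then $R>1$ and $\delta>0$, such that
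\begin{equation}\label{eq:choice}
\tau_m<m\rate/2,\qquad 23\,m\,(2\epsilon_R+4\delta)\le1/2 .
\end{equation}

The translations $T_tF=F(\cdot+t)$ form a strongly continuous group on $\mathcal H$, with $\|T_t\|\le2$ for $|t|\le1$. The periods of a nonconstant $F$ form a closed proper subgroup of $\R$, which is therefore discrete. By ergodicity, there is $J$ such that, with probability greater than $1-\delta$, one of the $M\circ\vartheta^j$, $0\le j\le J$, is nonconstant. There is then $t_0\in(0,1]$ such that, with probability greater than $1-\delta$, one of them has no period in $(0,t_0]$. Put
\[
t_1=t_0R^{-2}|a|^{-J-1},\qquad w(F)=\min_{t_1\le|t|\le t_0}\|T_tF-F\|,
\]
and choose $\eta>0$ such that $\PP(\max_{j\le J}w(M\circ\vartheta^j)>2\eta)>1-\delta$.

The function $w$ is Lipschitz, and $\psi_n(X_0)=M_n\circ\vartheta^n$. By Lemma~\ref{lem:mart} and stationarity, for all $N$ large enough, the sets
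\[
G_k=\Big\{x:\max_{0\le j\le J}w\big(\psi_{k+j+N}(x)\big)>\eta\Big\}
\]
satisfy $\pi(G_k)\ge1-2\delta$ for every $k\ge0$.

\emph{Step 2: the dispersion is small on $G_k$.} Let $u_k=R|a|^{J+k}/t_0$. Take $u\in[u_k,u_{k+1})$ and $x\in G_k$. Choose $n\in[k,k+J]$ such that $F=\psi_{n+N}(x)$ satisfies $w(F)>\eta$. If $R^{-1}\le u|z-z'|\le R$, then $t=a^n(z'-z)$ satisfies $t_1\le|t|\le t_0$, and $\psi_n(z')=T_t\psi_n(z)$. Hence
\[
\eta<\|T_tF-F\|\le2\|\psi_n(z)-F\|+\|\psi_n(z')-F\| .
\]
We square this and apply it to the pair $(Z_u,Z_u')$, both of whose marginals are $Q^N(x,\cdot)$. This gives
\[
D_x^R(u)\le\frac Ru\,\frac{10}{\eta^2}\sum_{n=k}^{k+J}\E_x\|\psi_n(X_N)-\psi_{n+N}(x)\|^2 .
\]
Consequently,
\begin{equation}\label{eq:small}
\sum_{k\ge0}\int_{u_k}^{u_{k+1}}\!\int_{G_k}D_x^R(u)\,\pi(\rmd x)\,\rmd u
\le\frac{10R(J+1)\ln|a|}{\eta^2}\,\Sigma_N=o(N).
\end{equation}
By the Cauchy--Schwarz inequality on $G_k$ and on its complement,
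\[
\Big(\int\sqrt{D_x(u)}\,\pi(\rmd x)\Big)^2\le2\int_{G_k}D_x(u)\,\pi(\rmd x)+4\delta\int D_x(u)\,\pi(\rmd x).
\]
Together with \eqref{eq:small} and Proposition~\ref{prop:sum}(a) and (b), this yields
\begin{equation}\label{eq:bilinear}
\int_{u_0}^\infty\Big(\int\sqrt{D_x(u)}\,\pi(\rmd x)\Big)^2\rmd u\le(2\epsilon_R+4\delta)\,\mathcal E_N+o(N).
\end{equation}

\emph{Step 3: the contradiction.} Run $m$ independent stationary copies of the process. Given their starting points $x_1,\dots,x_m$, the sum of their states at time $N$ is a function of the empirical distributions of their observations at times $1,\dots,N$. Its conditional entropy is thus at most $N\tau_m$. Apply Proposition~\ref{prop:sum}(c) to $\mu_i=Q^N(x_i,\cdot)$ and integrate with respect to $\pi^{\otimes m}$. By invariance, the logarithmic terms contribute a constant that does not depend on $N$. With \eqref{eq:bilinear}, we get
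\[
m\,\mathcal E_N\le N\tau_m+23\,m^2(2\epsilon_R+4\delta)\,\mathcal E_N+o(N).
\]
Dividing by $N$ and letting $N\to\infty$ contradicts \eqref{eq:choice}.
\end{proof}

\begin{proof}[End of the proof under (A4)]
Consider the likelihood ratio
\[
\Lambda_n(s)=\prod_{k=1}^n\frac{h(X_{-k}+a^{-k}s;Y_{1-k})}{h(X_{-k};Y_{1-k})}.
\]
A trajectory that starts at time $-n$ from $X_{-n}+a^{-n}s$, and is fed with the same observations, is at $X_{-k}+a^{-k}s$ at time $-k$. Hence
\[
\E\Lambda_n(s)=1,\qquad \E M_n(s)=\E[\varphi(X_0+s)\Lambda_n(s)].
\]
Almost surely, $\sum_k|a|^{-k}W(X_{-k},Y_{1-k})<\infty$. By (A2), $\Lambda_n$ converges locally uniformly to a positive continuous function $\Lambda$ with $\Lambda(0)=1$.

By Lemmas~\ref{lem:mart} and~\ref{lem:const}, there is a constant $\bar\varphi$ such that $\E M_n(s)\to\bar\varphi$ for almost every $s$, along a subsequence. Fatou's lemma gives, for almost every $s$,
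\[
\E[\varphi(X_0+s)\Lambda(s)]\le\bar\varphi,\qquad\E[(1-\varphi)(X_0+s)\Lambda(s)]\le1-\bar\varphi .
\]
The left-hand sides are lower semicontinuous in $s$, so both inequalities hold for every $s$. Taking $s=0$ shows that $\bar\varphi=\pi\varphi$. Since $\varphi$ is arbitrary,
\[
\E[\one_A(X_0+s)\Lambda(s)]\le\pi(A)
\]
for all Borel sets $A$ and all $s$. As $\Lambda>0$, every translate of a $\pi$-null set is $\pi$-null. The Lebesgue measure of $A$ equals $\int\pi(A-s)\,\rmd s$, so it vanishes if and only if $\pi(A)=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:practical}}\label{sec:proofpractical}

(i) Under $\PP_\pi$ and for $n\ge j$, the mutual information between $(Y_1,\dots,Y_j)$ and $X_n$ given $X_0$ equals $\mathcal E_n-\mathcal E_{n-j}$. By the Markov property it is nonincreasing in $n$, so its limit is $j\rate(\pi)=0$. By Pinsker's inequality, $\tv{Q^{n-j}(X_j,\cdot)-Q^n(X_0,\cdot)}$ tends to $0$ in mean. This distance is nonincreasing in $n$, so it tends to $0$ almost surely. The claim follows, since $X_j$ takes each value in $\mathsf S_j(x)$ with positive $\PP_x$-probability.

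(ii) Under $\PP_z$, we have $a^{-n}\ell(X_n)-\ell(z)=\sum_{k=1}^na^{-k}\ell(g(Y_k))$. By (A1), the expected modulus of this sum is at most a constant $K_0$, uniformly in $n$ and $z\in[-1,1]$. Its modulus is thus at most $4K_0$ with probability at least $3/4$. If $z,z'\in[-1,1]$ and $|\ell(z)-\ell(z')|>8K_0$, it follows that $\tv{Q^n(z,\cdot)-Q^n(z',\cdot)}\ge1/2$ for all $n$. By (i), $\rate(\pi)>0$. \qed

\subsection{Proof of Lemma~\ref{lem:positive}}\label{sec:proofpositive}

Fix an ergodic $\pi$ and write $\gamma(y)=b\ln(1+y)$. By (S3), $c\ge1/a>a$, so $b>0$. We have
\[
f_y\circ f_{y_1}(x)=(1+a)d+a^2x+\gamma(y)-|a|\gamma(y_1).
\]
The function $\gamma$ tends to infinity and its increments tend to $0$. This gives the following property.
\begin{itemize}
\item[(P)] For all $x\in\R$ and $r>0$, and all $y$ large enough, there is $y_1$ such that $f_{y_1}(x)>r$, while $f_y\circ f_{y_1}(x)$ and $f_{y-1}\circ f_{y_1}(x)$ both lie in $[-1,1]$.
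\end{itemize}

\paragraph{Algebraic $a$}
By \citet[Theorem~2.1]{baker}, logarithms of algebraic numbers that are linearly independent over $\QQ$ are linearly independent over the algebraic numbers. So there is a $\QQ(a)$-linear $\ell:\R\to\R$ with $\ell(b\ln2)=1$ and $\ell(b\ln p)=0$ for all odd primes $p$. Then $\ell(\gamma(y))$ is the exponent of $2$ in $1+y$, which is at most $\log_2(1+y)$. For $y=2^k$, the values of $\ell$ at the last two points in (P) differ by $k$. Lemma~\ref{lem:practical}(ii) applies with $j=2$.

\paragraph{Transcendental $a$}
Now $\QQ(a)$ is a field of rational functions. Choose a $\QQ(a)$-linear $\ell:\R\to\QQ(a)$ with $\ell(\gamma(1))=1$. The \emph{level} $\lev(x)\in\Z\cup\{-\infty\}$ of a real number $x$ is the degree of the numerator of $\ell(x)$ minus the degree of its denominator. Thus
\[
\lev(ax)=\lev(x)+1,\qquad\lev(x\pm x')\le\lev(x)\vee\lev(x'),
\]
with equality in the second relation when $\lev(x)\ne\lev(x')$.

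Suppose first that $\lev(\gamma(y))$ attains a maximum, at $y_\star$. A common atom of $Q^n(f_{y_\star}(x),\cdot)$ and $Q^n(f_0(x),\cdot)$ would give a relation $\gamma(y_\star)=\sum_{i=1}^na^{-i}(\gamma(y_i')-\gamma(y_i))$, whose right-hand side has a smaller level than its left-hand side. So the two laws are mutually singular for all $n$, and $\rate(\pi)>0$ by Lemma~\ref{lem:practical}(i).

From now on, $\lev(\gamma(y))$ is unbounded above, and hence so is $\lev(\gamma(y)-\gamma(y-1))$. We show that knowing $X_n$ allows one to predict many rare excursions, so that each value of $X_n$ must be unlikely.

\emph{Step 1: excursions.} By Lemma~\ref{lem:drift}, we can choose $t\ge2$, $\lambda<a^{-2}$ and $r\ge2$ such that $QV_t(x)\le\lambda V_t(x)$ for $|x|\ge r-1$, and such that $C=[-r,r]$ satisfies $\pi(C)\ge0.9$. When $X_k\in C$, the \emph{excursion starting at $k$} is the word $(Y_{k+1},\dots,Y_{k'})$, where $k'>k$ is the time of the next visit to $C$. For a word $e$, let
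\[
\bar p(e)=\sup_{x\in C}\PP_x(\text{the excursion starting at $0$ is }e).
\]
We claim that $\sum_e\bar p(e)<\infty$. Let $\chi(x)=\min(1,(|x|-r+1)^+)$. For $e\in\N^n$, put $x_0=x$, $x_i=f_{e_i}(x_{i-1})$ and
\[
q_e(x)=\prod_{i=1}^nh(x_{i-1};e_i)\prod_{i=1}^{n-1}\chi(x_i).
\]
Since $\chi=1$ outside $C$, we have $\bar p(e)\le\sup_Cq_e\le\int_C(q_e+|q_e'|)\,\rmd x$. Let $\tau=\inf\{k\ge1:|X_k|<r-1\}$. For almost every $x$,
\[
\sum_{e\in\N^n}(q_e+|q_e'|)(x)\le\sum_{i=0}^{n-1}|a|^i\,\E_x\big[(1+W(X_i,Y_{i+1}))\one\{\tau\ge n\}\big].
\]
Uniformly in $x\in C$, the drift inequality gives $\PP_x(\tau\ge n)\le K\lambda^n$, and Lemma~\ref{lem:drift} gives $\sup_i\E_xW^2(X_i,Y_{i+1})\le K$. By the Cauchy--Schwarz inequality, the last display is at most $K(|a|\sqrt\lambda)^n$. This is summable, and the claim is proved.

Set $\Gamma(e)=\sum_ia^{-i}\gamma(e_i)$. Call $e$ \emph{heavy} if $\lev(\Gamma(e))>l_0$ and \emph{light} otherwise, where the integer $l_0$ is so large that
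\begin{equation}\label{eq:heavy}
\sum_{e\text{ heavy}}\bar p(e)\le2^{-9}.
\end{equation}
For $x\in C$, the words $(y_1,y)$ and $(y_1,y-1)$ given by (P) are possible excursions from $x$. Their values of $\Gamma$ differ by $a^{-2}(\gamma(y)-\gamma(y-1))$, so one of them is heavy for a suitable $y$. Let $N_n$ be the number of heavy excursions starting in $[0,n)$. By the ergodic theorem, $N_n/n\to2\epsilon$ almost surely under $\PP_\pi$, for some $\epsilon>0$.

\emph{Step 2: a bound on the atoms.} We prove that for all $x,z\in C$ and $n\ge1$,
\begin{equation}\label{eq:atoms}
\PP_x(X_n=z,\ N_n\ge\epsilon n)\le2^{1-\epsilon n/2}.
\end{equation}
Fix $x$, $z$ and $n$. A path in this event is a concatenation of excursions. The \emph{contribution} of an excursion $e$ starting at $k$ is $a^{-k}\Gamma(e)$. The contributions add up to the known number $S=a^{-n}z-x-d\sum_{i=1}^na^{-i}$.

We sort the heavy excursions of the path into groups, the level of a group being the level of its total contribution. Start from singletons and, following some fixed rule, merge two groups of the same finite level for as long as there are any. At the end, the finite levels are distinct. Each group comes with the binary tree of its mergers, whose leaves are labelled by words. Delaying a group by one time unit lowers its level by one, so each merger fixes the relative position in time of its two parts. By induction, the labelled tree determines the group up to a translation in time. That translation is fixed by the level of the group, if it is finite, or by the starting time of one leaf.

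We now describe a reader who sees the excursions in order and to whom the groups are announced one at a time. At the starting time $k$ of an excursion, every earlier heavy excursion will belong to an announced group. The reader can then compute the remainder $\rho$ obtained by subtracting from $S$ the contributions of the announced groups and of the earlier light excursions. This remainder is the sum of the contributions of the unannounced groups and of the light excursions starting at $k$ or later. The latter have level at most $l_0-k$. Since the finite levels of the groups are distinct, $\lev(\rho)>l_0-k$ holds exactly when some unannounced group has level above $l_0-k$, and $\lev(\rho)$ is then the highest such level. At time $k$ we proceed as follows.
\begin{enumerate}[(a)]
\item While $\lev(\rho)>l_0-k$, we announce the labelled tree of the highest unannounced group. The reader knows its level, deduces the starting times of its members, and updates $\rho$.
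\item The reader then sees the excursion starting at $k$. If it is heavy and unannounced, its group is not a singleton, because such a singleton would have been announced in (a). We announce the tree of this group, with the leaf of the current excursion marked and left unlabelled. The reader deduces the starting times of the other members, which are all later than $k$.
\end{enumerate}
The \emph{message} of the path is the list of announced trees. Each label in it is a prediction, made in advance, that a given word will be the excursion starting at a given time. Every tree has at least one labelled leaf and at most one marked leaf. So the number $j$ of labels is at least $N_n/2$.

Fix a message with labels $e^1,\dots,e^j$. Run the reader with this message along an arbitrary path, stopping if an instruction cannot be carried out. Whether a word $e$ is predicted for time $k$ depends only on $\mathcal F_k$, and the prediction is correct with conditional probability at most $\bar p(e)$. The product of $\one\{\text{the prediction is correct}\}/\bar p(e)$ over the predictions tested so far is therefore a nonnegative supermartingale started at $1$. It follows that the paths that produce this message have probability at most $\prod_i\bar p(e^i)$.

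A message with $j$ labels has at most $4j$ nodes, each of which is internal, labelled or marked. Writing the trees in prefix notation shows that there are at most $4^{4j}$ such messages, apart from the choice of the labels. By \eqref{eq:heavy}, the probability in \eqref{eq:atoms} is at most $\sum_{j\ge\epsilon n/2}4^{4j}2^{-9j}\le2^{1-\epsilon n/2}$.

\emph{Step 3: conclusion.} Let $A_n=\{X_0\in C,\ X_n\in C,\ N_n\ge\epsilon n\}$. For $n$ large, $\PP_\pi(A_n)\ge1/2$. By concavity of the entropy and \eqref{eq:atoms},
\[
\Ent\big(Q^n(x,\cdot)\big)\ge\PP_x(A_n)\ln\frac{\PP_x(A_n)}{2^{1-\epsilon n/2}}\ge\PP_x(A_n)\Big(\frac{\epsilon n}2-1\Big)\ln2-1 .
\]
Integrating with respect to $\pi$ gives $\rate(\pi)\ge(\epsilon\ln2)/4>0$. \qed

\appendix
\section{Entropy of a sum of independent variables}

Let $\Pi$ be a Poisson process of unit intensity on $\R\times(0,\infty)$. For $u>0$, cut the line at the first coordinates of those points of $\Pi$ whose second coordinate is at most $u$. Let $I_u(z)$ be the resulting cell that contains $z$.

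Let $\mu$ be a countably supported law on $\R$ with finite entropy. Let $Z_u\sim\mu$ be independent of $\Pi$, and let $Z_u'$ be a conditionally independent copy of $Z_u$ given $(\Pi,I_u(Z_u))$. Both variables have law $\mu$. For $R>1$, define
\[
D_\mu(u)=\E|Z_u-Z_u'|,\qquad
D_\mu^R(u)=\E\big[|Z_u-Z_u'|\,\one\{R^{-1}\le u|Z_u-Z_u'|\le R\}\big].
\]

\begin{proposition}\label{prop:sum}
There are universal numbers $\epsilon_R$, tending to $0$ as $R\to\infty$, for which the following statements hold.
\begin{enumerate}[(a)]
\item $\int_0^\infty D_\mu(u)\,\rmd u\le\Ent(\mu)$.
\item $\int_0^\infty(D_\mu-D_\mu^R)(u)\,\rmd u\le\epsilon_R\Ent(\mu)$.
\item For all such laws $\mu_1,\dots,\mu_m$ and all $u_0>0$,
\begin{multline*}
\sum_i\Ent(\mu_i)\le\Ent(\mu_1*\dots*\mu_m)+\sum_i\Big(1+2\int\ln(1+u_0|z|)\,\mu_i(\rmd z)\Big)\\
+23\sum_{i\ne j}\int_{u_0}^\infty\sqrt{D_{\mu_i}(u)D_{\mu_j}(u)}\,\rmd u .
\end{multline*}
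\end{enumerate}
\end{proposition}

We first prove an inequality for two variables. Write $\mathsf d(Z)=\E|Z-\tilde Z|$, where $\tilde Z$ is an independent copy of $Z$. The entropy $\mathsf h(p)$ of a Bernoulli variable of mean $p$ satisfies $2p(1-p)\le\mathsf h(p)\le2\sqrt p$.

\begin{lemma}\label{lem:two}
If $Z_1$ and $Z_2$ are independent, discrete and bounded, then
\[
\int_\R\Ent\big(\one\{Z_1\le t\}\mid Z_1+Z_2\big)\,\rmd t\le23\sqrt{\mathsf d(Z_1)\,\mathsf d(Z_2)}.
\]
\end{lemma}
\begin{proof}
Given $S=Z_1+Z_2$, the laws of $Z_1$ and $Z_2$ are reflections of each other. So the left-hand side is symmetric in the two variables, and we may assume $\mathsf d(Z_1)\le\mathsf d(Z_2)$. We may also center both variables, so that $\E|Z_i|\le\mathsf d(Z_i)$.

Let $p_i(t)=\PP(|Z_i|>t)$. For $t>0$, put $A=\{Z_1>t\}$ and $B=\{S>t/2\}$. Then $\PP(B)\le p_1(t/4)+p_2(t/4)$ and, by independence, $\PP(A\setminus B)\le p_1(t)p_2(t/2)$. Therefore
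\begin{align*}
\Ent(\one_A\mid S)\le\Ent(\one_A\mid\one_B)&\le2\sqrt{\PP(A)\PP(B)}+2\sqrt{\PP(A\setminus B)}\\
&\le4\sqrt{p_1(t)\,\big(p_1(t/4)+p_2(t/4)\big)}.
\end{align*}
By the Cauchy--Schwarz inequality, the integral over $t>0$ is at most $8\sqrt{2\,\mathsf d(Z_1)\mathsf d(Z_2)}$. The same bound holds for $t<0$, and $16\sqrt2<23$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Take variables $Z_i\sim\mu_i$ and copies $\Pi^i$ of $\Pi$, for $1\le i\le m$, all independent. Let $\mathcal G_u$ be generated by the $\Pi^i$ and the cells $I_u^i(Z_i)$. For every function $S$ of $\mathbf Z=(Z_1,\dots,Z_m)$, we claim that
\begin{equation}\label{eq:chain}
\Ent(\mathbf Z\mid S,\mathcal G_{u_0})=\sum_i\int_{u_0}^\infty\!\int_\R\Ent\big(\one\{Z_i\le t\}\mid S,\mathcal G_u\big)\,\rmd t\,\rmd u .
\end{equation}
Indeed, condition on $\mathcal G_{u_0}$. The cells $I_{u_0}^i(Z_i)$ are bounded. So the points $(t,u)\in\Pi^i$ with $t\in I_{u_0}^i(Z_i)$ and $u>u_0$, for all $i$ together, can be listed by increasing $u$. Each of them reveals $\one\{Z_i\le t\}$, and these answers determine $\mathbf Z$. The other points with $u>u_0$ reveal nothing. By the chain rule, the left-hand side of \eqref{eq:chain} is the expected sum, over all points with $u>u_0$, of the entropy of the answer given $S$ and the cells just before $u$. Mecke's formula, $\E\sum_{p\in\Pi}F(p,\Pi\setminus\{p\})=\int\E F(p,\Pi)\,\rmd p$ for $F\ge0$ \citep[Chapter~4]{lp}, gives \eqref{eq:chain}.

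(a) Apply \eqref{eq:chain} with $m=1$ and $S$ constant. If $Z$ has distribution function $F$, then $\int\mathsf h(F)\,\rmd t\ge2\int F(1-F)\,\rmd t=\mathsf d(Z)$. Using this for the conditional law given $\mathcal G_u$, we get $\Ent(\mu)\ge\int_{u_0}^\infty D_\mu(u)\,\rmd u$. Now let $u_0\to0$.

(b) For atoms $z<z'$ of $\mu$, the probability that $(Z_u,Z_u')=(z,z')$ is $\mu(\{z\})\mu(\{z'\})\,\rme^{-u(z'-z)}\kappa(u)$, where
\[
\kappa(u)=\int_0^\infty\!\!\int_0^\infty\frac{u^2\rme^{-u(s+s')}}{\mu([z-s,z'+s'])}\,\rmd s\,\rmd s' .
\]
A change of variables shows that $\kappa$ is nondecreasing, and clearly $\kappa(u)/u^2$ is nonincreasing. Put $k(v)=\kappa(v/(z'-z))$. Up to the factor $\mu(\{z\})\mu(\{z'\})$, the contribution of this pair to $\int D_\mu$ is $\int_0^\infty k(v)\rme^{-v}\rmd v\ge k(1)/\rme$. Its contribution to $\int(D_\mu-D_\mu^R)$ is the same integral restricted to $v\notin[R^{-1},R]$, which is at most $k(1)(R^{-1}+\int_R^\infty v^2\rme^{-v}\rmd v)$. Summing over pairs and using (a) proves (b), with $\epsilon_R=\rme\,(R^{-1}+\int_R^\infty v^2\rme^{-v}\rmd v)$.

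(c) Take $S=\sum_iZ_i$. Then
\[
\sum_i\Ent(\mu_i)=\Ent(\mathbf Z)\le\Ent(S)+\sum_i\Ent\big(I_{u_0}^i(Z_i)\mid\Pi^i\big)+\Ent(\mathbf Z\mid S,\mathcal G_{u_0}).
\]
Given $\Pi^i$, the cell $I_{u_0}^i(Z_i)$ is determined by the signed number of cuts between $0$ and $Z_i$. Given $Z_i$, the modulus of this number has mean $u_0|Z_i|$. So \eqref{eq:gibbs} and Jensen's inequality bound the middle term as required.

Given $\mathcal G_u$, the $Z_i$ are independent and bounded. Let $\mathsf d_i$ be the value of $\mathsf d$ for the conditional law of $Z_i$, so that $\E\mathsf d_i=D_{\mu_i}(u)$. Apply Lemma~\ref{lem:two} conditionally to $Z_i$ and $\sum_{j\ne i}Z_j$. Since $\mathsf d$ and the square root are subadditive, the inner integral in \eqref{eq:chain} is at most
\[
23\sum_{j\ne i}\E\sqrt{\mathsf d_i\mathsf d_j}\le23\sum_{j\ne i}\sqrt{D_{\mu_i}(u)D_{\mu_j}(u)} .
\]
This bounds the last term and proves (c).
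\end{proof}

\end{document}
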